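\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\DeclareMathOperator{\Card}{Card}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Finite Index Basis Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Berth\'e,
De Felice, Dolce, Leroy, Perrin, Reutenauer and Rindone: among the finite
bifix codes contained in a uniformly recurrent tree set $S$, those which
are $S$-maximal of $S$-degree $d$ are exactly the bases of subgroups of
index $d$ of the free group. By expanding and contracting subtrees, we
turn the Cayley graph defined by such a code into a $d$-sheeted covering
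of a tree. This gives the freeness and the index together, without return
words, saturation or a count of the words of the code.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the subgroups of a free group generated by bifix codes
in a tree set, also called a dendric language. Let $S$ be a uniformly
recurrent tree set containing the alphabet $A$, and let $X\subset S$ be a
finite bifix code. The Finite Index Basis Theorem says that being
$S$-maximal of $S$-degree $d$ is equivalent, for $X$, to being a basis of a
subgroup of index $d$ of the free group $F_A$. It was proved for Sturmian
sets in~\cite{Sturmian} and in general in~\cite[Theorem 4.4]{FIB}.
A recent application can be found in~\cite{ACG}.

The proof in~\cite{FIB} rests on four other theorems. The Saturation
Theorem and the Return Theorem, both from~\cite{Acyclic}, bound the index
from below and from above. The Cardinality Theorem, combined with
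Schreier's formula, shows that $X$ is a basis. The converse implication
uses the completion of a finite bifix code into a finite $S$-maximal
one~\cite[Theorem 4.4.3]{Sturmian}. The version for specular
sets~\cite[Theorem 8.1]{Specular} is proved along the same lines, and we
know of no earlier proof following a different plan.

The proof given here uses none of these results. The conclusion to be
reached is that the graph on $F_A$ with edges $g\to gx$, for $x\in X$, is a
forest with $d$ components. We replace this graph by a graph $\Gamma_n(X)$
which reads the words of $X$ letter by letter and remembers the last $n$
letters. The tree condition implies that one more letter of memory changes
neither the number of components nor the property of being a forest
(Theorem~\ref{thContraction}, which we call the Contraction Theorem).
In particular $\Gamma_n(A)$ is a tree. For large $n$, the $d$ parses of the
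words of length $n$ make $\Gamma_n(X)$ a $d$-sheeted covering of this tree,
and the direct implication follows. The same argument shows that every
finite bifix code in $S$ is free, which gives the converse.

The closest earlier argument is in~\cite[Section 4.1]{Acyclic}, where, as a
step towards the Return Theorem, the connectedness of the extension graphs
is used to fold each Rauzy graph onto the preceding one. Our
Lemma~\ref{lemmaStep} develops this idea, by keeping track of cycles as well
and by running the literal automaton of $X^*$ alongside the Rauzy graph.
The replacement of a vertex by an extension graph occurs, for the empty
word, in the complex of Barge and Diamond~\cite{BargeDiamond}, and the
fundamental groups of Rauzy graphs are studied in~\cite{AlmeidaCosta}.
Our use of locally injective morphisms and coverings follows
Stallings~\cite{Stallings}.

Section~\ref{secPrelim} contains definitions and the known elementary facts
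on parses and graphs that we need, with their proofs. In
Section~\ref{secTree} we construct the graphs $\Gamma_n(X)$ and prove the
Contraction Theorem. The Finite Index Basis Theorem (Theorem~\ref{thMain})
is stated and proved in Section~\ref{secMain}.

\section{Preliminaries}\label{secPrelim}

In this section we fix the terminology, which for words and codes is that
of~\cite{FIB}, and we prove one lemma on bifix codes and two on graphs.

\subsection{Words}

We write $A^*$ for the set of words on a finite nonempty alphabet $A$ and
$\eps$ for the empty word. If $|u|\ge n$, the suffix of length $n$ of $u$ is
denoted $[u]_n$. Two words are \emph{suffix-comparable} if one of them is a
suffix of the other.

Throughout the paper, $S\subset A^*$ contains $A$ and is \emph{factorial},
that is, closed under taking factors. It is \emph{recurrent} if for all
$u,v\in S$ some word $utv$ belongs to $S$. It is \emph{uniformly recurrent}
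if each $u\in S$ can be extended to the right in $S$ and occurs in all
sufficiently long words of $S$. The second property implies the first: one
extends $u$ by a word long enough to contain $v$.

\subsection{Bifix codes}

A set $X$ of nonempty words is a \emph{prefix code} (resp.\ a \emph{suffix
code}) if no word of $X$ is a prefix (resp.\ a suffix) of another. It is a
\emph{bifix code} if it is both. A bifix code $X\subset S$ is
\emph{$S$-maximal} if it is maximal for inclusion among the bifix codes
contained in $S$.

Let $X$ be a bifix code. A \emph{parse} of a word $w$ is a factorization
$w=vxu$ in which $x\in X^*$, no suffix of $v$ is in $X$ and no prefix of $u$
is in $X$. Let $\delta(w)$ be the number of parses of $w$. The
\emph{$S$-degree} of $X$ is the supremum of $\delta$ on $S$.

Since $X$ is a suffix code, every word can be written in exactly one way as
$vx$ with $x\in X^*$ and $v$ without suffix in $X$. Thus a parse amounts to
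the choice of $u$ or, symmetrically, to the choice of $v$. This gives
\begin{align}
\delta(w)&=\Card\{\text{suffixes of $w$ with no prefix in $X$}\}
  \label{eqSuffixes}\\
 &=\Card\{\text{prefixes of $w$ with no suffix in $X$}\}
  \label{eqPrefixes}
\end{align}
(see also~\cite[Proposition 6.1.6]{Codes}). The next lemma is contained in
Theorems 4.2.2 and 4.2.8 of~\cite{Sturmian}. It is the only place where
recurrence is used.

\begin{lemma}\label{lemmaParses}
Let $S$ be recurrent, let $X$ be a finite $S$-maximal bifix code, and let
$n\ge1$ be an upper bound for the lengths of the words of $X$. Then every
word of $S$ with no prefix in $X$ has length less than $n$. Moreover, the
$S$-degree $d$ of $X$ is finite and $\delta(w)=d$ for all $w\in S\cap A^n$.
\end{lemma}

\begin{proof}
Suppose that $u\in S$ has no prefix in $X$ and that $|u|\ge n$. Then no word
beginning with $u$ has a prefix in $X$. By recurrence, some word of $S$
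contains more than $n$ occurrences of $u$. By~\eqref{eqSuffixes} it has more
than $n$ parses, and so by~\eqref{eqPrefixes} it has a prefix $v$ of length
at least $n$ with no suffix in $X$. Take a word $y=utv$ in $S$. It is longer
than the words of $X$ and has neither a prefix nor a suffix in $X$. Thus
$X\cup\{y\}$ is a bifix code, contrary to the maximality of $X$.

Now let $w\in S\cap A^n$ and $z\in S$, and choose $t$ with $ztw\in S$. Then
\[
\delta(z)\le\delta(ztw)=\delta(w),
\]
where the inequality comes from~\eqref{eqPrefixes}, and the equality
from~\eqref{eqSuffixes} and the first assertion. Hence $\delta(w)$ is the
maximum of $\delta$ on $S$.
\end{proof}

\subsection{Graphs}

Our graphs may be infinite and may have loops and multiple edges. Each edge
has an origin and an end, but a path may traverse it in either direction.
A path is \emph{reduced} if it never traverses an edge and immediately goes
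back along it. A \emph{forest} is a graph with no nonempty reduced closed
path, and a \emph{tree} is a connected forest. We write $\Gamma\sim\Gamma'$
if the two graphs have the same number of connected components and if either
both or neither are forests. This is an equivalence relation.

For $X\subset A^*$, the \emph{Cayley graph} $C(X)$ has the free group $F_A$
as set of vertices, and an edge from $g$ to $gx$ for each $g\in F_A$ and
$x\in X$. Its components are the left cosets of the subgroup
$\langle X\rangle$ generated by $X$. The reduced paths starting at a given
vertex correspond to the reduced formal products of elements of $X$ and
their inverses. Thus $C(X)$ is a forest if and only if $X$ is \emph{free},
that is, a basis of $\langle X\rangle$. In particular $C(A)$ is a tree.

Suppose that a family of disjoint subtrees of a graph contains all its
vertices. \emph{Contracting} these subtrees means shrinking each of them to a
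single vertex and keeping all the other edges.

\begin{lemma}\label{lemmaContract}
If $\Gamma$ is obtained from $\Delta$ by contracting subtrees, then
$\Gamma\sim\Delta$.
\end{lemma}

\begin{proof}
A path of $\Delta$ gives a path of $\Gamma$ by erasing the edges of the
subtrees. A path (resp.\ a closed path) of $\Gamma$ gives a path (resp.\ a
closed path) of $\Delta$ by filling each gap with the unique reduced path in
the corresponding subtree. So the components correspond. Since the subtrees
contain no nonempty reduced closed path, both operations send nonempty
reduced closed paths to paths of the same kind.
\end{proof}

A \emph{morphism} of graphs maps vertices to vertices and edges to edges,
respecting origins and ends. It is \emph{locally injective} if distinct edges
with the same image have distinct origins and distinct ends.

\begin{lemma}\label{lemmaCover}
Let $\varphi:\Gamma\to T$ be a locally injective morphism into a tree. Then
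$\Gamma$ is a forest. If moreover all vertices and edges of $T$ have the same
finite number $d$ of preimages, then $\Gamma$ has $d$ components.
\end{lemma}

\begin{proof}
The image of a reduced path is reduced. Hence the two extremities of a
nonempty reduced path have different images. So $\Gamma$ is a forest, and the
preimages of a fixed vertex $t$ of $T$ lie in distinct components.

Under the second hypothesis, the origins of the $d$ preimages of an edge $e$,
being distinct, are all the preimages of the origin of $e$. The same holds
for the ends. Thus a path of $T$ can be lifted from any preimage of its
starting point, and every component of $\Gamma$ contains a preimage of $t$.
\end{proof}

\section{Tree sets and Cayley graphs}\label{secTree}

In this section we attach a sequence of graphs to a prefix code
$X\subset S$. We then show that, when $S$ is a tree set, each of them can be
used in place of $C(X)$.

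\subsection{Cayley graphs with memory}

Let $X\subset S$ be a prefix code and let $P$ be the set of words of $S$ with
no prefix in $X$. The set $P$, which may be infinite, is closed under taking
prefixes and contains $\eps$ and all proper prefixes of words of $X$. If
$p\in P$, $b\in A$ and $pb\in S$, then $pb$ belongs to exactly one of $P$ and
$X$. As in the literal automaton of $X^*$, we set
\[
p\cdot b=\begin{cases}pb&\text{if $pb\in P$,}\\
\eps&\text{if $pb\in X$.}\end{cases}
\]

For $n\ge0$, the graph $\Gamma_n(X)$ has the set of vertices
\[
V_n=\{(g,w,p)\in F_A\times(S\cap A^n)\times P\mid
\text{$w$ and $p$ are suffix-comparable}\}.
\]
Its set of edges $E_n$ consists of the pairs $(v,b)$, with
$v=(g,w,p)\in V_n$ and $b\in A$, such that $wb,pb\in S$. The edge $(v,b)$ goes
\[
\text{from}\quad (g,w,p)\quad\text{to}\quad (gb,\,[wb]_n,\,p\cdot b).
\]
The latter triple is in $V_n$, since $[wb]_n$ and $p\cdot b$ are suffixes of
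the longer of the words $wb$ and $pb$. One may think of $g$ as the current
position in $F_A$, of $w$ as the last $n$ letters read, and of $p$ as the part
already read of the next word of $X$.

\begin{example}\label{exFibonacci}
Let $S$ be the Fibonacci set, formed of the factors of the fixed point
$abaababa\cdots$ of $a\mapsto ab$, $b\mapsto a$. For the code
$X=\{a,bab,baab\}$, taken from~\cite{FIB}, we have $P=\{\eps,b,ba,baa\}$. The
pairs $(w,p)$ occurring in $V_1$ are $(a,\eps)$, $(a,ba)$, $(a,baa)$,
$(b,\eps)$ and $(b,b)$.
\end{example}

\subsection{The Contraction Theorem}

The \emph{extension graph} $G(w)$ of a word $w\in S$ is the bipartite graph
with a left vertex for each letter $a$ such that $aw\in S$, a right vertex for
each letter $b$ such that $wb\in S$, and an edge from $a$ to $b$ whenever
$awb\in S$. The set $S$ is a \emph{tree set} if each $G(w)$ is a tree with at
least one edge.

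\begin{theorem}\label{thContraction}
Let $S$ be a tree set and let $X\subset S$ be a prefix code. Then
$\Gamma_n(X)\sim C(X)$ for all $n\ge0$.
\end{theorem}

The theorem follows by induction from the two lemmas below, in which we keep
its hypotheses.

\begin{lemma}\label{lemmaZero}
One has $\Gamma_0(X)\sim C(X)$.
\end{lemma}

\begin{proof}
For $h\in F_A$, the vertices $(hp,\eps,p)$ with $p\in P$ and the edges
$((hp,\eps,p),b)$ with $pb\in P$ form a tree $T_h$, a copy of the prefix tree
of $P$. These trees partition $V_0$. The remaining edges are those with
$pb\in X$. There is one for each $h\in F_A$ and each $x=pb\in X$, and it goes
from $T_h$ to the root $(hx,\eps,\eps)$ of $T_{hx}$. Thus contracting the
trees $T_h$ gives $C(X)$, and Lemma~\ref{lemmaContract} applies.
\end{proof}

\begin{lemma}\label{lemmaStep}
One has $\Gamma_{n+1}(X)\sim\Gamma_n(X)$ for all $n\ge0$.
\end{lemma}

\begin{proof}
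We build a graph $\Delta$ which contracts onto both graphs. Define
$\pi:V_{n+1}\to V_n$ and $\tau:E_n\to V_{n+1}$ by
\[
\pi(g,aw,p)=(g,w,p),\qquad \tau((g,w,p),b)=(gb,\,wb,\,p\cdot b),
\]
where $a,b$ are letters. By the definition of the edges,
\begin{enumerate}
\item[(i)] if $(v',b)\in E_{n+1}$, then $(\pi(v'),b)\in E_n$ and the end of
$(v',b)$ is $\tau(\pi(v'),b)$;
\item[(ii)] if $e\in E_n$, then the end of $e$ is $\pi(\tau(e))$.
\end{enumerate}
The set of vertices of $\Delta$ is the disjoint union of $V_{n+1}$ and $E_n$.
For each $(v',b)\in E_{n+1}$ it has a \emph{solid} edge from $v'$ to
$(\pi(v'),b)$, and for each $e\in E_n$ a \emph{dashed} edge from $e$ to
$\tau(e)$ (see Figure~\ref{figDelta}).

The dashed edges form disjoint stars, one centered at each vertex of
$V_{n+1}$ (a star may be reduced to its center). By~(i), contracting them
gives $\Gamma_{n+1}(X)$.

For $v=(g,w,p)\in V_n$, let $\Delta_v$ be the subgraph formed of the vertices
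in $\pi^{-1}(v)$, the vertices $(v,b)\in E_n$, and the solid edges between
them. Every vertex and every solid edge of $\Delta$ lies in exactly one
$\Delta_v$. We check that $\Delta_v$ is a tree.

\smallskip\noindent\textbf{Case 1:} $|p|\le n$. Then $p$ is a suffix of $w$.
Hence $(g,aw,p)\in V_{n+1}$ if and only if $aw\in S$, and $(v,b)\in E_n$ if
and only if $wb\in S$. These two vertices are joined by a solid edge if and
only if $awb\in S$. So $\Delta_v$ is a copy of the tree $G(w)$.

\smallskip\noindent\textbf{Case 2:} $|p|>n$. Then $\pi^{-1}(v)$ has the single
element $v'=(g,[p]_{n+1},p)$, and the conditions $(v,b)\in E_n$ and
$(v',b)\in E_{n+1}$ both mean $pb\in S$. So $\Delta_v$ is a star centered
at $v'$.

\smallskip
By~(ii), contracting the trees $\Delta_v$ gives $\Gamma_n(X)$.
Lemma~\ref{lemmaContract} now yields
$\Gamma_{n+1}(X)\sim\Delta\sim\Gamma_n(X)$.
\end{proof}

\begin{example}
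Take $S$ and $X$ as in Example~\ref{exFibonacci}, and $n=0$.
Figure~\ref{figDelta} shows one tree $\Delta_v$ for each of the two cases.
The three solid edges of the first one correspond to the words $ab$, $aa$ and
$ba$ of $S$.
\end{example}

\begin{figure}[hbt]
\centering
\begin{tikzpicture}[>=stealth]
\node at (-2.8,0.45) {$v=(g,\eps,\eps)$:};
\node (l1) at (0,0.9) {$(g,a,\eps)$};
\node (l2) at (0,0) {$(g,b,\eps)$};
\node (m1) at (2.8,0.9) {$(v,b)$};
\node (m2) at (2.8,0) {$(v,a)$};
\node (r1) at (5.6,0.9) {$(gb,b,b)$};
\node (r2) at (5.6,0) {$(ga,a,\eps)$};
\draw[->] (l1)--(m1);
\draw[->] (l1)--(m2);
\draw[->] (l2)--(m2);
\draw[->,dashed] (m1)--(r1);
\draw[->,dashed] (m2)--(r2);
\node at (-2.8,-1.65) {$v=(g,\eps,ba)$:};
\node (l3) at (0,-1.65) {$(g,a,ba)$};
\node (m3) at (2.8,-1.2) {$(v,b)$};
\node (m4) at (2.8,-2.1) {$(v,a)$};
\node (r3) at (5.6,-1.2) {$(gb,b,\eps)$};
\node (r4) at (5.6,-2.1) {$(ga,a,baa)$};
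\draw[->] (l3)--(m3);
\draw[->] (l3)--(m4);
\draw[->,dashed] (m3)--(r3);
\draw[->,dashed] (m4)--(r4);
\end{tikzpicture}
\caption{Two trees $\Delta_v$ and the dashed edges leaving them.}
\label{figDelta}
\end{figure}

\section{Bifix codes in tree sets}\label{secMain}

We now state the Finite Index Basis Theorem and deduce it from the
Contraction Theorem, applied to the two codes $X$ and $A$.

\subsection{Finite index basis property}

\begin{theorem}\label{thMain}
Let $S$ be a recurrent tree set containing $A$, let $X\subset S$ be a finite
bifix code and let $d\ge1$ be an integer. The following conditions are
equivalent.
\begin{enumerate}
\item[\rm(i)] $X$ is $S$-maximal and its $S$-degree is $d$.
\item[\rm(ii)] $X$ is a basis of a subgroup of index $d$ of $F_A$.
\end{enumerate}
\end{theorem}

This equivalence is the \emph{finite index basis property}. Since uniformly
recurrent sets are recurrent, Theorem~\ref{thMain} contains Theorem 4.4
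of~\cite{FIB}. The two statements in fact cover the same sets, because
recurrent tree sets are uniformly recurrent~\cite{DolcePerrin}, but we do not
use this.

The proof shows along the way that every finite bifix code in a tree set is
free, and Schreier's formula turns~(ii) into $\Card(X)=d(\Card(A)-1)+1$.
These are special cases of the Freeness Theorem of~\cite{Acyclic} and of the
Cardinality Theorem of~\cite{FIB}, which hold for acyclic sets and for
recurrent neutral sets respectively.

\begin{example}
In Example~\ref{exFibonacci}, the words of $S$ of length $4$ are $aaba$,
$abaa$, $abab$, $baab$ and $baba$. Each has two suffixes in $P$, namely $\eps$
and the suffix beginning at its last $b$. These give the two sheets of
$\Gamma_4(X)$ over $\Gamma_4(A)$ in the proof below. Thus $\{a,bab,baab\}$ is
a basis of a subgroup of index $2$, the one formed of the elements in which
the exponent sum of $b$ is even.
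\end{example}

\subsection{Proof of the Finite Index Basis Theorem}

\begin{proof}[Proof of Theorem~\ref{thMain}]
We first show that every finite bifix code $X\subset S$ is free. Let $n\ge1$
be an upper bound for the lengths of its words. By
Theorem~\ref{thContraction}, the graph $T=\Gamma_n(A)$ satisfies
$T\sim C(A)$, so it is a tree. Its vertices are the triples $(g,w,\eps)$ with
$g\in F_A$ and $w\in S\cap A^n$. Define a morphism
$\varphi:\Gamma_n(X)\to T$ by
\[
\varphi(g,w,p)=(g,w,\eps),\qquad \varphi(v,b)=(\varphi(v),b).
\]
Two distinct edges with the same image have the form $((g,w,p),b)$ and
$((g,w,q),b)$ with $p\ne q$, so their origins differ. If their ends were
equal, we would have $p\cdot b=q\cdot b$, which forces $pb,qb\in X$. Then $p$
and $q$, being shorter than $w$, would be suffixes of $w$, and $pb,qb$ would
be distinct suffix-comparable words of the suffix code $X$. Hence $\varphi$ is
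locally injective. By Lemma~\ref{lemmaCover}, $\Gamma_n(X)$ is a forest. By
Theorem~\ref{thContraction}, so is $C(X)$, which means that $X$ is free.

Assume~(i). By Lemma~\ref{lemmaParses}, all words of $P$ have length less than
$n$. The preimages of a vertex $(g,w,\eps)$ of $T$ are therefore the triples
$(g,w,p)$ where $p$ is a suffix of $w$ lying in $P$. By~\eqref{eqSuffixes} and
Lemma~\ref{lemmaParses}, their number is $\delta(w)=d$. Since $wb\in S$
implies $pb\in S$ for each such $p$, every edge of $T$ also has $d$
preimages. By Lemma~\ref{lemmaCover}, $\Gamma_n(X)$ has $d$ components, and by
Theorem~\ref{thContraction} so does $C(X)$. Thus $\langle X\rangle$ has index
$d$, and~(ii) holds.

Assume~(ii). If $X$ were not $S$-maximal, there would be a word
$y\in S\setminus X$ such that $X\cup\{y\}$ is a bifix code, and this code
would be free by the first paragraph. This is impossible, because
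$\langle X\rangle$ has finite index and so contains $y^k$ for some $k\ge1$.
Hence $X$ is $S$-maximal. Its $S$-degree is finite by
Lemma~\ref{lemmaParses}, and it equals the index $d$ by the implication
already proved.
\end{proof}

\end{document}
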